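\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\kas}[1]{\langle #1 \rangle}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Knots With Vanishing Kashaev Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kashaev invariant of a knot can be zero. For an odd integer $N \geq 3$, some knot has vanishing $N$th Kashaev invariant if and only if $N$ is not a prime power. We deduce this from a realization theorem: for odd $N$, whether a cyclotomic integer is the $N$th Kashaev invariant of a knot depends only on its residue modulo a fixed power of $2N$.
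\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the Kashaev invariant of a knot can be zero. This invariant assigns a cyclotomic integer $\kas{K}_N$ to a knot $K$ and a positive integer $N$ \cite{K95}. The volume conjecture \cite{K97,MM01} predicts the growth of $\log |\kas{K}_N|$, so it presupposes that $\kas{K}_N \neq 0$, at least when $N$ is large. A congruence shows that $\kas{K}_N \neq 0$ whenever $N$ is a prime power. To our knowledge, it was not known whether a knot can have a vanishing Kashaev invariant for some other value of $N$. We settle the question for every odd $N$.

Let us fix the terminology. A \textit{knot} always has one component. We denote by $J_K(n;q) \in \Z[q^{\pm 1}]$ the \textit{colored Jones polynomial} of $K$ for the $n$-dimensional irreducible representation of $\mathfrak{sl}_2$, normalized to be $1$ on the unknot. Following H.~Murakami and J.~Murakami \cite{MM01}, the \textit{$N$th Kashaev invariant} of $K$ is
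\[
 \kas{K}_N := J_K(N;\zeta_N) \in \Z[\zeta_N], \qquad \zeta_N := e^{2 \pi i/N}.
\]
Our main result combines Theorems~\ref{T:realization} and \ref{T:vanishing}.

\begin{theorem}\label{T:main}
Let $N \geq 3$ be odd.
\begin{enumerate}
 \item There is an integer $e \geq 1$, depending only on $N$, with the following property: if $v \in \Z[\zeta_N]$ is congruent modulo $(2N)^e$ to the $N$th Kashaev invariant of a knot, then $v$ is itself the $N$th Kashaev invariant of a knot.
 \item A knot $K$ with $\kas{K}_N = 0$ exists if and only if $N$ is not a prime power. In this case, $K$ can be chosen to be prime and to have arbitrarily large simplicial volume.
\end{enumerate}
\end{theorem}

For instance, there is a knot whose $15$-colored Jones polynomial is divisible by the $15$th cyclotomic polynomial. By taking connected sums, we obtain a knot whose Kashaev invariants vanish on any given finite set of odd integers $N > 1$ that are not prime powers. This does not contradict the volume conjecture, which concerns a fixed knot as $N$ tends to infinity.

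Two questions remain open. Our knots are cables, and we do not know whether the Kashaev invariant of a hyperbolic knot can vanish. We also do not treat even $N$. There the answer must take a different form, since $\kas{K}_N$ is never zero for $N = 3 \cdot 2^k$, see Remark~\ref{R:even}.

\subsection{Survey of related literature}

The Kashaev invariant is a basic example of a non-semisimple quantum invariant. At $q = \zeta_N$, the $N$-dimensional representation is simple and projective and has quantum dimension zero, so the invariant has to be renormalized \cite{MM01,GPT09}. As a consequence, it vanishes on split links. For suitable $N$, it also vanishes on certain non-split links with several components, as shown by van der Veen \cite{V08a} and by L\^e and Tran \cite{LT10}. These are the closest earlier results that we know of.

For knots, the non-vanishing at prime powers comes from Habiro's cyclotomic expansion \cite{H08}, which shows that the numbers $\kas{K}_N$ are the values of a single element of the Habiro ring, see also the work of Huynh and L\^e \cite{HL07}. Habiro used the same kind of congruence for the quantum invariants of integral homology spheres, and conjectured that those never vanish. The question studied here is the counterpart for knots. For the ordinary Jones polynomial, zeros at roots of unity were investigated by Champanerkar and Kofman \cite{CK06} and by Mroczkowski \cite{Mr22}, while Jab{\l}onowski \cite{J26} studied the roots of unity at which it takes the value $1$. The model for part (i) of Theorem~\ref{T:main} is Seifert's characterization of Alexander polynomials \cite{S35}.

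It is known that the Kashaev invariant of a satellite involves not only values, but also first derivatives, of the colored Jones polynomials of its companion. This appears in the work of Zheng \cite{Z07}, and of L\^e and Tran \cite{LT10}. The derivatives reflect the radical of the center of the quantum group at a root of unity \cite{FGST06}, and they are closely related to the logarithmic invariants of J.~Murakami and Nagatomo \cite{MN08}. We use this idea throughout. However, the only substantial results about colored Jones polynomials needed for Theorem~\ref{T:main} are Habiro's expansion and the cabling formula of Rosso and Jones \cite{RJ93} and Morton \cite{M95}.

\subsection{Outline of the proof}

We collect the values and the first derivatives of all colored Jones polynomials of $K$ at $\zeta_N$ into an element $z(K)$ of a commutative ring $\calZ$ with nilpotents. The Kashaev invariant is one coordinate of $z(K)$. Connected sum corresponds to multiplication in $\calZ$, and the cabling operations that we need act by explicit formulas, which are computed in Section~\ref{S:cables}. The argument then has three steps.
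\begin{enumerate}
 \item If we alternate connected sums and cablings, and vary the cabling slopes, then $z(K)$ depends affinely on all slopes at once. In Section~\ref{S:families}, we use this to build knots $K_t$ with $z(K_t) = z(K_0) + tE$. Here $t$ ranges over a non-zero ideal of $\Z[\zeta_N]$, and $E$ is a nilpotent element located at the trivial color.
 \item Every knot has invariant $1$ at the trivial color, so the term $tE$ is unaffected by connected sum with an arbitrary knot. One more cabling turns it into the summand $-4t$ of the Kashaev invariant. This gives the realization theorem of Section~\ref{S:realization}.
 \item It remains to make the Kashaev invariant divisible by each prime ideal that divides $2N$, which is done in Section~\ref{S:vanishing}. The primes above $2$ require a separate argument, which is given in Appendix~\ref{A:two}.
\end{enumerate}

\subsection*{Conventions}

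Knots are oriented, lie in $S^3$, and carry the zero framing. For coprime integers $p \geq 1$ and $s$, we denote by $K_{p,s}$ the cable of $K$ that winds $p$ times along the longitude and $s$ times along the meridian. The corresponding cable of the unknot is the torus knot $T(p,s)$. We write $K^{\# m}$ for the connected sum of $m$ copies of $K$. If $\xi$ is a root of unity of order $n$, we set $\kas{K}_\xi := J_K(n;\xi)$, which is a Galois conjugate of $\kas{K}_n$.

\section{Colored Jones polynomials at roots of unity}\label{S:jones}

In this section, we recall two formulas for colored Jones polynomials, and we define the invariant $z(K)$.

\subsection{Cyclotomic expansion and cabling formula}

Habiro proved in \cite{H08} that, for every knot $K$, there are Laurent polynomials $C_{K,j} \in \Z[q^{\pm 1}]$ such that
\begin{equation}\label{E:habiro}
 J_K(n;q) = \sum_{j \geq 0} C_{K,j}(q) \prod_{i=1}^{j} \left( q^n + q^{-n} - q^i - q^{-i} \right)
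\end{equation}
for all $n \geq 1$. The terms with $j \geq n$ are zero. We also have $J_K(1;q) = 1$ and $J_{K \cs K'}(n;q) = J_K(n;q) J_{K'}(n;q)$.

Let $G_K(n) := (q^{n/2} - q^{-n/2}) J_K(n;q)$ for $n \geq 1$, and extend $G_K$ to an odd function on $\Z$. Let
\[
 S_n := \left\{ -\tfrac{n-1}{2}, -\tfrac{n-3}{2}, \ldots, \tfrac{n-1}{2} \right\}.
\]
The cabling formula \cite{RJ93,M95,V08b} is the identity in $\Z[q^{\pm 1/4}]$
\begin{equation}\label{E:cabling}
 G_{K_{p,s}}(n) = q^{-ps(n^2-1)/4} \sum_{k \in S_n} q^{sk(pk+1)} G_K(2pk+1), \qquad n \geq 1.
\end{equation}
The opposite convention for $q$ amounts to replacing all knots with their mirror images, which has no effect on Theorem~\ref{T:main}.

The following consequence of \eqref{E:habiro} is standard.

\begin{lemma}\label{L:congruence}
Let $\zeta$ be a root of unity and let $\ell$ be a prime. Write $\zeta = \zeta' \zeta''$, where the order of $\zeta'$ is prime to $\ell$ and the order of $\zeta''$ is a power of $\ell$. Then $\kas{K}_\zeta \equiv \kas{K}_{\zeta'}$ modulo $1 - \zeta''$. In particular, $\kas{K}_N \neq 0$ if $N$ is a prime power.
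\end{lemma}

\begin{proof}
If $N$ is the order of $\zeta$, then $\kas{K}_\zeta$ and $\kas{K}_{\zeta'}$ are the values at $\zeta$ and $\zeta'$ of the Laurent polynomial $\sum_{j<N} C_{K,j}(q) \prod_{i=1}^j (2 - q^i - q^{-i})$. If $N$ is a power of $\ell$, then $\kas{K}_{\zeta'} = 1$, while $1 - \zeta''$ is not a unit.
\end{proof}

\subsection{First order expansion}

From now on, $N \geq 3$ is odd, $\zeta$ is a primitive $N$th root of unity, and $R := \Z[\zeta]$. We abbreviate $\kas{K} := \kas{K}_\zeta$. If $\xi^N = 1$ and $r \in \Z[1/2]$, we define $\xi^r$ by reading $r$ in $\Z/N$. For $n \in \Z/N$, we set
\[
 \sh(n) := \zeta^{n/2} - \zeta^{-n/2}, \qquad \ch(n) := \zeta^{n/2} + \zeta^{-n/2}, \qquad \gamma := \frac{\ch(1)}{\sh(1)}.
\]
If $n \neq 0$, then $\sh(n)$ divides $N$ in $R$, and $\ch(n)$ is a unit of $R$. We identify functions on $\Z/N$ with $N$-periodic functions on $\Z$. We denote by $\delta_n$ the indicator function of $n \in \Z/N$, and by $\overline{f}$ the mean value of a function $f$ on $\Z/N$.

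Let us substitute $q^{1/4} = \zeta^{1/4} e^{h/4}$, for a formal variable $h$.

\begin{lemma}\label{L:expansion}
For every knot $K$, there are unique functions $a_K, b_K, d_K : \Z/N \to R$ such that
\[
 J_K(n;\zeta e^h) = a_K(n) + h \left( n b_K(n) + d_K(n) \right) + O(h^2)
\]
for all $n \geq 1$. The functions $a_K$ and $d_K$ are even, while $b_K$ is odd. Furthermore, $a_K(0) = \kas{K}$ and $a_K(1) = 1$.
\end{lemma}

\begin{proof}
The $i$th factor of the product in \eqref{E:habiro} is
\[
 \left( q^{(n+i)/2} - q^{-(n+i)/2} \right) \left( q^{(n-i)/2} - q^{-(n-i)/2} \right).
\]
As $i$ runs from $1$ to $N$, each of $n+i$ and $n-i$ is once a multiple of $N$. Hence the terms with $j \geq N$ are $O(h^2)$. The other terms add up to $P(q^n+q^{-n},q)$, for some $P \in \Z[y,q^{\pm 1}]$ independent of $n$. We can therefore take
\[
 a_K(n) = P, \qquad b_K(n) = (\zeta^n - \zeta^{-n}) \, \partial_y P, \qquad d_K(n) = \zeta \, \partial_q P,
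\]
all evaluated at $(y,q) = (\zeta^n + \zeta^{-n},\zeta)$. Uniqueness follows from periodicity, and the last claim from the cases $n = N$ and $n = 1$.
\end{proof}

It follows that, for all $n \in \Z$,
\begin{equation}\label{E:G}
 G_K(n) = A_K(n) + h \left( n B_K(n) + D_K(n) \right) + O(h^2),
\end{equation}
where
\[
 A_K := \sh \cdot a_K, \qquad B_K := \tfrac{1}{2} \ch \cdot a_K + \sh \cdot b_K, \qquad D_K := \sh \cdot d_K.
\]
The functions $A_K$ and $D_K$ are odd, the function $B_K$ is even, and
\[
 A_K(1) = \sh(1), \qquad B_K(0) = \kas{K}.
\]
Notice that $B_K$ is the only periodic function for which the coefficient of $h$ in $G_K(n)$ is $n B_K(n) + O(1)$ as $n \to +\infty$.

\subsection{The ring of first order data}

Let $\calZ$ be the commutative ring of pairs $(a,b)$ of functions $\Z/N \to R$, with $a$ even and $b$ odd, equipped with the product
\[
 (a,b)(a',b') := (aa', ab' + a'b).
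\]
We set $z(K) := (a_K,b_K) \in \calZ$, so that $z(K \cs K') = z(K) z(K')$.

For $z = (a,b) \in \calZ \otimes \Q$, we set $A_z := \sh \cdot a$ and $B_z := \frac{1}{2} \ch \cdot a + \sh \cdot b$. The linear map $z \mapsto (A_z,B_z)$ is a bijection onto the space of pairs formed by an odd and an even function $\Z/N \to \Q(\zeta)$. Let $Y \subset \calZ \otimes \Q$ be the ideal defined by $A_z = 0$. We identify each $y \in Y$ with the even function $B_y$. Since odd functions vanish at $0$, we have
\begin{equation}\label{E:module}
 (a,b) \cdot y = a y \qquad \text{for all } y \in Y,
\end{equation}
where the product on the right is pointwise. Let $Y_R \subset Y$ be the lattice of $R$-valued even functions, which contains $Y \cap \calZ$. The element
\[
 E := \delta_1 + \delta_{-1} \in Y_R
\]
satisfies
\begin{equation}\label{E:E}
 E^2 = 0 \quad \text{in } \calZ \otimes \Q, \qquad z(K) E = E \quad \text{for every knot } K.
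\end{equation}

\begin{definition}
Let $m$ be a positive integer. A knot $K$ is \textit{$m$-regular} if all values of $a_K$, including $a_K(0) = \kas{K}$, are invertible modulo $m$.
\end{definition}

Connected sums of $m$-regular knots are $m$-regular. If $K$ is $m$-regular, then $z(K)$ is invertible in the finite ring $\calZ / m^e \calZ$ for every $e \geq 1$.

\section{Cables}\label{S:cables}

In this section, we compute the effect on $z(K)$ of two kinds of cabling, and we construct some auxiliary knots.

\subsection{Winding number congruent to one}

Let $A : \Z/N \to \Q(\zeta)$ be an odd function. Since $\overline{A} = 0$ and $N$ is odd, there is a unique function $H_A : \Z/N \to \Q(\zeta)$ such that
\[
 H_A(n) - H_A(n-2) = A(n) + A(n-2), \qquad \overline{H_A} = 0.
\]
It is even, and it depends linearly on $A$. If $A$ takes values in $R$, then so do the differences $H_A(n) - H_A(0)$, and hence so does $N H_A$. A direct check gives
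\begin{equation}\label{E:H}
 H_{\delta_1 - \delta_{-1}} = \tfrac{2}{N} - \delta_1 - \delta_{-1}.
\end{equation}

\begin{lemma}\label{L:cable_one}
If $p \equiv 1$ and $s \equiv 0$ modulo $N$, then
\[
 A_{K_{p,s}} = A_K, \qquad B_{K_{p,s}} = p B_K + (1-p) \left( \overline{B_K} + \frac{s}{2} H_{A_K} \right).
\]
\end{lemma}

\begin{proof}
Let us drop the subscript $K$, and write $H := H_A$. We substitute $m = 2k+1$ in \eqref{E:cabling}, so that $m$ runs over $I_n := \{ -n+2,-n+4,\ldots,n \}$. The sum of an odd function over $I_n$ is its value at $n$. We have
\[
 2pk+1 = pm+1-p \equiv m \pmod N, \qquad 4k(pk+1) = pm^2 + 2(1-p)m + p-2.
\]
Since $N$ divides $s$, the powers of $q$ displayed in \eqref{E:cabling} are equal to $1$ at $h = 0$. Thus the constant term of $G_{K_{p,s}}(n)$ is $\sum_{m \in I_n} A(m) = A(n)$. By \eqref{E:G}, the coefficient of $h$ is
\begin{align*}
 &\sum_{m \in I_n} \left( (pm+1-p) B(m) + D(m) \right) \\
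 &\qquad + \frac{s}{4} \sum_{m \in I_n} \left( pm^2 + 2(1-p)m + p-2 \right) A(m) - \frac{ps}{4} (n^2-1) A(n).
\end{align*}
The functions $mB(m)$, $D(m)$, $m^2 A(m)$, and $A(m)$ are odd, so this equals
\[
 p n B(n) + (1-p) \sum_{m \in I_n} B(m) + \frac{s(1-p)}{2} \Sigma(n) + O(1), \qquad \Sigma(n) := \sum_{m \in I_n} m A(m).
\]
As $N$ is odd, $\sum_{m \in I_n} B(m) = n \overline{B} + O(1)$. Next, $\Sigma(n) - \Sigma(n-2) = nA(n) + (n-2)A(n-2)$. Hence, from $n-2$ to $n$, the function $\Sigma(n) - nH(n)$ changes by $-2A(n-2) - 2H(n-2)$, which is periodic with mean zero. Therefore $\Sigma(n) = nH(n) + O(1)$, and the formula for $B_{K_{p,s}}$ follows.
\end{proof}

We will repeatedly use the fact that
\begin{equation}\label{E:denominator}
 2N \left( \overline{B_z} + \frac{N}{2} H_{A_z}(0) \right) \in R \qquad \text{for all } z \in \calZ,
\end{equation}
which holds because $2B_z$ and $A_z$ take values in $R$.

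\subsection{Winding number congruent to zero}

The second kind of cabling forgets everything about $z(K)$ except for the number $B_K(1)$.

\begin{lemma}\label{L:cable_zero}
If $p \equiv 0$ modulo $N$, then
\begin{align*}
 A_{K_{p,s}}(n) &= \sh(1) \frac{\sh(sn)}{\sh(s)}, \\
 B_{K_{p,s}}(n) &= \frac{\ch(sn)}{\sh(s)} \left( p B_K(1) + \frac{s \sh(1)}{2} \left( 1 - p \frac{\ch(s)}{\sh(s)} \right) \right).
\end{align*}
\end{lemma}

\begin{proof}
Let $X_j := \sum_{k \in S_n} k^j \zeta^{sk}$. Applying $x \partial_x$ twice to the identity
\begin{equation}\label{E:character}
 \sum_{k \in S_n} x^k = \frac{x^{n/2} - x^{-n/2}}{x^{1/2} - x^{-1/2}},
\end{equation}
we find
\[
 X_0 = \frac{\sh(sn)}{\sh(s)}, \quad X_1 = \frac{n \ch(sn)}{2 \sh(s)} + O(1), \quad X_2 = \frac{n^2}{4} X_0 - \frac{n \ch(sn) \ch(s)}{2 \sh(s)^2} + O(1).
\]
All the arguments $2pk+1$ in \eqref{E:cabling} are congruent to $1$ modulo $N$. Thus the constant term of $G_{K_{p,s}}(n)$ is $\sh(1) X_0$, and the coefficient of $h$ is
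\[
 -\frac{ps}{4} (n^2-1) \sh(1) X_0 + s \sh(1) (pX_2 + X_1) + B_K(1) (2pX_1 + X_0) + D_K(1) X_0.
\]
The terms in $n^2$ cancel, and the terms in $n$ give the claim.
\end{proof}

\subsection{Auxiliary knots}

We now apply Lemma~\ref{L:cable_zero} to produce the connected summands that will be needed later.

\begin{lemma}\label{L:auxiliary}
Let $\ell$ be a prime that does not divide $2N$.
\begin{enumerate}
 \item For every $u \in R/\ell R$, there is a knot $P_u$ such that $a_{P_u}(n) = 1$ for $n \neq 0$, and such that $\kas{P_u} \equiv 1$ modulo $2N$ and $\kas{P_u} \equiv u$ modulo $\ell$.
 \item There is a $2N\ell$-regular knot $L$ such that $a_L(n) - a_L(n')$ is invertible modulo $\ell$ whenever $1 \leq n < n' \leq (N-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_K(1) = \frac{1}{2} \ch(1) + \sh(1) b_K(1)$, Lemma~\ref{L:cable_zero} gives
\[
 A_{K_{N,1}} = \sh, \qquad B_{K_{N,1}} = \left( \tfrac{1}{2} + N b_K(1) \right) \ch.
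\]
Hence $a_{K_{N,1}}(n) = 1$ for $n \neq 0$, and
\[
 \kas{K_{N,1}} = 1 + 2N b_K(1), \qquad b_{K_{N,1}}(1) = N \gamma \, b_K(1).
\]
To prove (i), it is therefore enough to show that the set $I \subset R/\ell R$ of residues of the numbers $b_K(1)$ is everything. It is an additive subgroup, because $b_K(1)$ is additive under connected sum and $R/\ell R$ is finite. It is also stable under multiplication by $N\gamma$. The element $\gamma - 1 = 2/(\zeta - 1)$ is invertible in the finite ring $R/\ell R$, so its inverse is a polynomial in $\gamma$. Thus $N\gamma$ generates the ring $R/\ell R$, and $I$ is an ideal. For $p \equiv 0$ and $s \equiv 1$ modulo $N$, Lemma~\ref{L:cable_zero} gives
\[
 b_{T(p,s)}(1) = \frac{\gamma}{2} (s-1)(1 - p\gamma).
\]
Taking $p = N\ell$ and $s \equiv 2$ modulo $\ell$, we see that $I$ contains the unit $\gamma/2$.

For (ii), let $L := T(p,s)$ with $p = 2N^2\ell$ and $s = 2 + N\ell$. Notice that $s$ is prime to $2N\ell$. By Lemma~\ref{L:cable_zero}, $a_L(n) = \ch(n)/\ch(1)$ for $n \neq 0$, which is a unit of $R$, and
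\[
 \kas{L} = \frac{p}{\sh(1)} + \frac{s}{\ch(1)} \left( 1 - p \frac{\ch(2)}{\sh(2)} \right) \equiv \frac{s}{\ch(1)} \pmod{2N\ell}.
\]
Thus $L$ is $2N\ell$-regular. Finally,
\[
 \ch(n) - \ch(n') = \zeta^{-n/2} \left( \zeta^{(n+n')/2} - 1 \right) \left( \zeta^{(n-n')/2} - 1 \right)
\]
divides $N^2$ whenever $n' \neq \pm n$ in $\Z/N$.
\end{proof}

\section{Affine families of knots}\label{S:families}

In this section, we construct knots whose first order data differ by prescribed multiples of $E$.

\begin{definition}
An \textit{affine family} is a collection of knots $K_{\mathbf{n}}$, indexed by $\mathbf{n} \in \Z^r$ for some $r \geq 0$, such that
\[
 z(K_{\mathbf{n}}) = z(K_{\mathbf{0}}) + \sum_{i=1}^r n_i w_i
\]
for some $w_1, \ldots, w_r \in Y$. The knot $K_{\mathbf{0}}$ is its \textit{base}, and the $w_i$ are its \textit{directions}.
\end{definition}

The directions belong to $Y \cap \calZ$, and hence to $Y_R$. All members of an affine family have the same function $A$, which we denote by $A_0$. We will use two operations on affine families.
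\begin{enumerate}
 \item \textit{Connected sum with a knot $Q$.} By \eqref{E:module}, the knots $K_{\mathbf{n}} \cs Q$ form an affine family with directions $a_Q w_i$. Its function $A$ is $a_Q A_0$.
 \item \textit{Cabling with winding number $p$}, where $p \equiv 1$ modulo $4N^2$. By Lemma~\ref{L:cable_one}, the knots $(K_{\mathbf{n}})_{p,N+Npn'}$, for $(\mathbf{n},n') \in \Z^{r+1}$, form an affine family. Its directions are
 \[
  \varphi(w_1), \ldots, \varphi(w_r), \ \frac{Np(1-p)}{2} H_{A_0}, \qquad \text{where } \varphi(y) := py + (1-p) \overline{y}.
 \]
 By \eqref{E:denominator}, the Kashaev invariant of the base does not change modulo $2N$. The other values of the function $a$ do not change at all. So this operation preserves the $2N$-regularity of the base.
\end{enumerate}

\begin{proposition}\label{P:local_family}
Let $\ell$ be a prime that does not divide $2N$. There is an affine family with $2N$-regular base whose directions generate a subgroup of $Y_R$ of finite index prime to $\ell$.
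\end{proposition}

\begin{proof}
Write $R_\ell := R/\ell R$. The \textit{span} of an affine family will mean the $\F_\ell$-linear span of its directions in $Y_R/\ell Y_R$. We call an affine family \textit{maximal} if its base is $2N$-regular, and if its span has the largest dimension among all affine families with $2N$-regular base. Maximal families exist, because the unknot is $2N$-regular. It is enough to show that their span is all of $Y_R/\ell Y_R$.

Fix $p > 1$ with $p \equiv 1$ modulo $4N^2$ and $p \equiv 2$ modulo $\ell$. Then $p$, $p-1$, and the $R_\ell$-linear operator $\varphi$ are all invertible modulo $\ell$. Consider a maximal family with span $W$, and a $2N\ell$-regular knot $Q$. Taking the connected sum with $Q$, and then cabling, we obtain a family with $2N$-regular base and with span
\[
 \varphi(a_Q W) + \F_\ell \, H_{a_Q A_0}.
\]
The first summand already has the largest possible dimension. So the new family is maximal, and its span is $\varphi(a_Q W)$. Since $\varphi(H_A) = p H_A$ for every odd function $A$, we obtain
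\begin{equation}\label{E:in_W}
 a_Q^{-1} H_{a_Q A_0} \in W.
\end{equation}

We claim that $W$ contains $R_\ell \, \delta_0$. Let $P_u$ and $L$ be the knots of Lemma~\ref{L:auxiliary}, and let $H_m := H_{a_L^m A_0}$ for $m \geq 0$. We apply \eqref{E:in_W} to $Q = L^{\# m} \cs P_u$, for an invertible element $u \in R_\ell$. As $A_0(0) = 0$, we have $a_Q A_0 = a_L^m A_0$. Subtracting the resulting elements of $W$ for two invertible elements $u$ and $u'$, we get
\[
 (u^{-1} - u'^{-1}) \kas{L}^{-m} H_m(0) \, \delta_0 \in W.
\]
The ring $R_\ell$ is a product of fields of odd characteristic, so each of its elements is a difference of two units. Thus $W$ contains $R_\ell H_m(0) \delta_0$ for every $m \geq 0$. By linearity,
\[
 H_m(0) = \sum_{n=1}^{(N-1)/2} H_{\delta_n - \delta_{-n}}(0) A_0(n) a_L(n)^m.
\]
The Vandermonde matrix of the numbers $a_L(n)$ is invertible over $R_\ell$. So the ideal generated by the $H_m(0)$ contains $H_{\delta_1 - \delta_{-1}}(0) A_0(1)$. By \eqref{E:H}, this is the unit $2 \sh(1)/N$, and the claim is proved.

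The claim holds for every maximal family. In particular, it holds for the one with span $\varphi(a_L^m W)$ constructed above. Since
\[
 \varphi \left( \delta_0 + \frac{p-1}{N} \right) = p \, \delta_0,
\]
we deduce that $W$ contains all $R_\ell$-multiples of $a_L^{-m} (\delta_0 + (p-1)/N)$. Hence it contains $R_\ell \, a_L^{-m}$ for every $m \geq 0$. Using the Vandermonde matrix again, we see that these functions, together with $\delta_0$, generate all even functions over $R_\ell$.
\end{proof}

\begin{proposition}\label{P:gadget}
There are a positive integer $M_0$, all of whose prime factors divide $2N$, and knots $K_t$ for $t \in M_0 R$, such that $K_0$ is $2N$-regular and
\[
 z(K_t) = z(K_0) + tE.
\]
\end{proposition}

\begin{proof}
For each prime $\ell$ not dividing $2N$, Proposition~\ref{P:local_family} provides a positive integer $M_\ell$ prime to $\ell$, and knots $K^{(\ell)}_t$ for $t \in M_\ell R$, such that $K^{(\ell)}_0$ is $2N$-regular and $z(K^{(\ell)}_t) = z(K^{(\ell)}_0) + tE$. Choose one such prime $\ell_0$. Let $\mathcal{P}$ be the finite set formed by $\ell_0$ and by the prime factors of $M_{\ell_0}$ that do not divide $2N$. Then all prime factors of $M_0 := \gcd_{\ell \in \mathcal{P}} M_\ell$ divide $2N$.

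Write each $t \in M_0 R$ as $\sum_{\ell \in \mathcal{P}} t_\ell$ with $t_\ell \in M_\ell R$, taking all $t_\ell = 0$ when $t = 0$. Let $K_t$ be the connected sum of the knots $K^{(\ell)}_{t_\ell}$. The required identity follows from \eqref{E:E}.
\end{proof}

\section{Realization}\label{S:realization}

In this section, we prove the first part of our main result.

\begin{theorem}\label{T:realization}
There is a power $M$ of $2N$ with the following property. For every knot $J$, and every $v \in R$ congruent to $\kas{J}$ modulo $M$, there is a knot $K$ with $\kas{K} = v$. Moreover, $K$ can be chosen to be prime, and to have simplicial volume at least that of $J$.
\end{theorem}

\begin{proof}
Let $M_0$ and $K_t$ be as in Proposition~\ref{P:gadget}, and let $M$ be a power of $2N$ that is divisible by $4M_0$. Set $p := 2N+1$. By Lemma~\ref{L:cable_one}, for every knot $Q$ we have $\kas{Q_{p,N}} = \kappa(z(Q))$, where $\kappa$ is the linear form
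\[
 \kappa(z) := p B_z(0) - 2N \left( \overline{B_z} + \frac{N}{2} H_{A_z}(0) \right).
\]
By \eqref{E:denominator}, the form $\kappa$ sends $\calZ$ into $R$. Also, $\kappa(E) = -2N \cdot \frac{2}{N} = -4$.

Let $J^{(0)} := J$ and $J^{(j)} := (J^{(j-1)})_{p,N}$. The cabling in Lemma~\ref{L:cable_one} preserves both $A$ and $\overline{B}$. So, by induction,
\[
 \kas{J^{(j)}} = p^j \kas{J} + (1 - p^j) \left( \overline{B_J} + \frac{N}{2} H_{A_J}(0) \right).
\]
Choose $j \geq 1$ with $p^j \equiv 1$ modulo $2NM$. Then \eqref{E:denominator} gives
\[
 \kappa(z(J^{(j-1)})) = \kas{J^{(j)}} \equiv \kas{J} \pmod M.
\]
Since $K_0$ is $2N$-regular, we can also choose $r \geq 1$ with $z(K_0)^r \equiv 1$ modulo $M\calZ$. For $t \in M_0 R$, consider the knot
\[
 K := \left( J^{(j-1)} \cs K_t \cs K_0^{\# (r-1)} \right)_{p,N}.
\]
By \eqref{E:E}, we have
\[
 \kas{K} = \kappa \left( z(J^{(j-1)}) z(K_0)^r + tE \right) = v_0 - 4t,
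\]
where $v_0 := \kappa(z(J^{(j-1)}) z(K_0)^r)$ is congruent to $\kas{J}$ modulo $M$. Thus $t := (v_0 - v)/4$ belongs to $M_0 R$, and for this choice $\kas{K} = v$.

Finally, cables with $p, |s| \geq 2$ are prime \cite{Sc53}. The simplicial volume of a knot exterior is additive under connected sum, and unchanged by cabling \cite{So81}.
\end{proof}

\section{Vanishing}\label{S:vanishing}

In this section, we determine when $0$ is a Kashaev invariant. In view of Theorem~\ref{T:realization}, this only depends on the prime ideals of $R$ that divide $2N$. We start with the odd ones.

\begin{proposition}\label{P:odd}
Suppose that $N$ is not a prime power, and let $\frakp$ be a prime ideal of $R$ that divides $N$. Then there is a knot $K$ with $\kas{K} \in \frakp$.
\end{proposition}

\begin{proof}
Let $\ell$ be the rational prime below $\frakp$, and write $\zeta = \zeta' \zeta''$ as in Lemma~\ref{L:congruence}. The order $N'$ of $\zeta'$ is odd and at least $3$, and $\ell$ does not divide $2N'$. Applying Lemma~\ref{L:auxiliary}(i) to $\zeta'$, with $u = 0$, we obtain a knot $K$ for which $\ell$ divides $\kas{K}_{\zeta'}$. Since $1 - \zeta'' \in \frakp$, Lemma~\ref{L:congruence} gives $\kas{K}_\zeta \in \frakp$.
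\end{proof}

This construction is of no use at the prime $2$, because the knots $P_u$ all have Kashaev invariant congruent to $1$ modulo $2$. Nevertheless, the same conclusion holds.

\begin{proposition}\label{P:two}
Suppose that $N$ is not a prime power, and let $\frakp$ be a prime ideal of $R$ that divides $2$. Then there is a knot $K$ with $\kas{K} \in \frakp$.
\end{proposition}

We prove Proposition~\ref{P:two} in Appendix~\ref{A:two}. Granting it, we can conclude.

\begin{theorem}\label{T:vanishing}
Let $N \geq 3$ be odd. If $N$ is a prime power, then $\kas{K}_N \neq 0$ for every knot $K$. Otherwise, there are prime knots $K$ of arbitrarily large simplicial volume with $\kas{K}_N = 0$.
\end{theorem}

\begin{proof}
The first claim is contained in Lemma~\ref{L:congruence}. For the second, take $\zeta = \zeta_N$. For each prime ideal $\frakp$ dividing $2N$, Propositions~\ref{P:odd} and \ref{P:two} provide a knot whose Kashaev invariant lies in $\frakp$. Let $J$ be a connected sum of sufficiently many copies of each of these knots. Then $\kas{J}$ is divisible by the integer $M$ of Theorem~\ref{T:realization}. This remains true after adding any number of figure-eight summands to $J$, which makes its simplicial volume as large as we like. Now we apply Theorem~\ref{T:realization} with $v = 0$.
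\end{proof}

\begin{remark}\label{R:even}
The hypothesis that $N$ is odd cannot simply be dropped. The Dubrovnik version of the Kauffman polynomial of a knot belongs to $\Z[\alpha^{\pm 1},\omega]$. Its $\mathfrak{so}_3$ specialization, $\alpha = q^2$ and $\omega = q - q^{-1}$, is $J_K(3;q)$, while its $\mathfrak{so}_2$ specialization, $\omega = \alpha - \alpha^{-1}$, is $1$, see \cite{T88}. When $q$ is a primitive cube root of unity, $q - q^{-1} \equiv q^2 - q^{-2}$ modulo $2$. Hence $\kas{K}_3 \equiv 1$ modulo $2$ for every knot $K$. By Lemma~\ref{L:congruence}, it follows that $\kas{K}_N \neq 0$ for $N = 3 \cdot 2^k$.
\end{remark}

\appendix

\section{Primes above two}\label{A:two}

This appendix contains the proof of Proposition~\ref{P:two}. Write $N = N_1 N_2$, with $N_1$ and $N_2$ coprime and greater than $1$. Let $F := R/\frakp$. This is a finite field of characteristic $2$, generated by the image of $\zeta$. Distinct $N$th roots of unity have distinct images in $F$, and we identify them with these images. For an $N$th root of unity $\xi \neq 1$, we set
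\[
 \{ \xi \} := \xi^{1/2} - \xi^{-1/2}, \qquad \chi_n(\xi) := \frac{\{ \xi^n \}}{\{ \xi \}},
\]
with $\{ 1 \} := 0$. The number $\{ \xi \}$ divides $N$, so it is invertible in $F$.

\begin{lemma}\label{L:cable_mixed}
Suppose that $N_1$ divides $p$ and that $N_2$ divides $s$, and let $\beta := \zeta^s$. Then
\[
 A_{K_{p,s}}(n) = \sum_{k \in S_n} \beta^k A_K(2pk+1), \qquad \kas{K_{p,s}} \equiv \sum_{k \in S_N} k \beta^k A_K(2pk+1) \pmod 2.
\]
\end{lemma}

\begin{proof}
Since $N$ divides $ps$, the first identity is the constant term of \eqref{E:cabling}. For the second, we take $n = N$, and write $\nu := 2pk+1$. The set $S_N$ is a complete system of residues modulo $N$. The root of unity $\beta$ has order $N_1$, while the residue of $\nu$ modulo $N$ only depends on $k$ modulo $N_2$. Thus $\sum_{k \in S_N} \beta^k f(\nu) = 0$ for every function $f$ on $\Z/N$. As $G_{K_{p,s}}(N) = Nh \kas{K_{p,s}} + O(h^2)$, comparing the coefficients of $h$ in \eqref{E:cabling} gives
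\[
 N \kas{K_{p,s}} = \sum_{k \in S_N} \beta^k \left( sk(pk+1) A_K(\nu) + pk \cdot 2B_K(\nu) \right).
\]
Modulo $2$, we have $2B_K \equiv \ch \cdot a_K \equiv A_K$ and $k^2 \equiv k$. Also, $N$ is odd, and so is $sp + s + p$, because $p$ and $s$ are coprime. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:two}]
All computations take place in $F$. The letters $\beta$ and $\beta'$ denote roots of unity of order $N_1$, while $\tau$ and $\tau'$ denote roots of unity of order $N_2$. For $x \in F$, we say that a knot $K$ has \textit{type $(\beta,\tau,x)$} if
\[
 A_K(n) = \sh(1) \left( x \chi_n(\beta\tau) + (1+x) \chi_n(\beta/\tau) \right) \qquad \text{for all } n.
\]
The unknot has type $(\beta,\tau,1)$, where $\beta\tau = \zeta$. We will first show that every type occurs.

Let $K$ have type $(\beta,\tau,x)$, and let $\beta'$ and $\tau'$ be arbitrary. By the Chinese remainder theorem, we can choose coprime integers $p \geq 1$ and $s$ such that $N_1$ divides $p$, $N_2$ divides $s$, $\tau^p = \tau'$, and $\zeta^s = \beta'$. From
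\[
 \chi_{2pk+1}(\xi) = \frac{\xi \cdot \xi^{pk} + \xi^{-pk}}{\xi + 1}
\]
we obtain
\begin{equation}\label{E:two_modes}
 A_K(2pk+1) = \sh(1) \left( y \, \tau'^{k} + (1+y) \, \tau'^{-k} \right),
\end{equation}
where
\[
 y = x \frac{\beta\tau}{\beta\tau + 1} + (1+x) \frac{\tau}{\beta + \tau}.
\]
Set $\rho := \beta + \beta^{-1}$ and $\sigma := \tau + \tau^{-1}$. These elements are non-zero and distinct, because $N_1$ and $N_2$ are coprime, odd, and greater than $1$. Since $(\beta\tau + 1)(\beta + \tau) = \beta\tau(\rho + \sigma)$, we can rewrite the last formula as
\[
 y = f_{\beta,\tau}(x) := \lambda x + \frac{\tau}{\beta + \tau}, \qquad \lambda := \frac{\rho}{\rho + \sigma}.
\]
By Lemma~\ref{L:cable_mixed} and \eqref{E:character}, the knot $K_{p,s}$ has type $(\beta',\tau',f_{\beta,\tau}(x))$. As $\chi_n(\beta/\tau) = \chi_n(\tau/\beta)$, we can also exchange the roles of $N_1$ and $N_2$. This produces a cable of $K$ of type $(\beta',\tau',g_{\beta,\tau}(x))$, where
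\[
 g_{\beta,\tau}(x) := (1 + \lambda) x + \frac{\beta}{\beta + \tau}.
\]

Let $X$ be the set of $x \in F$ such that, for all $\beta$ and $\tau$, some knot has type $(\beta,\tau,x)$. We have just seen that $X$ is non-empty, and that it is stable under all the maps $f_{\beta,\tau}$ and $g_{\beta,\tau}$. These are affine permutations of the finite set $F$, since $\lambda \neq 0,1$. Hence $X$ is stable under the group $\Gamma$ that they generate.

Let $T \subset F$ be the group of translations in $\Gamma$. It is a vector space over the subfield $F_0 \subset F$ generated by all the multipliers $\lambda$. This subfield contains $\sigma/\rho = 1 + \lambda^{-1}$. Replacing $\tau$ with $\tau^2$, we see that it also contains $\sigma^2/\rho$, and therefore $\sigma$ and $\rho$. Thus $\beta$ and $\tau$ have degree at most $2$ over $F_0$. They generate $F$, and a finite field has a unique quadratic extension, so $[F : F_0] \leq 2$.

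If two elements of $\Gamma$ have the same multiplier, then their difference is a constant that belongs to $T$. We compute
\[
 f_{\beta,\tau} - f_{\beta^{-1},\tau} = \lambda, \qquad f_{\beta,\tau} \circ g_{\beta,\tau} - g_{\beta,\tau} \circ f_{\beta,\tau} = \lambda + \frac{\beta}{\beta + \tau}.
\]
So $T$ contains $F_0$ and $\beta/(\beta + \tau) = (1 + \tau/\beta)^{-1}$. The latter element generates the field $F$, because $\tau/\beta$ has order $N$. Since $[F : F_0] \leq 2$, we conclude that $T = F$. Therefore $X = F$, and every type occurs.

To finish, let $K$ have type $(\beta,\tau,x)$, and choose $p$ and $s$ as above with $\beta' = \beta$ and $\tau' = \tau$. Differentiating \eqref{E:character} for $n = N$ gives $\sum_{k \in S_N} k \xi^k = N/\{ \xi \}$ for every $N$th root of unity $\xi \neq 1$. Then Lemma~\ref{L:cable_mixed} and \eqref{E:two_modes} show that the image of $\kas{K_{p,s}}$ in $F$ is
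\[
 \sh(1) \left( \frac{y}{\{ \beta\tau \}} + \frac{1+y}{\{ \beta/\tau \}} \right), \qquad y = f_{\beta,\tau}(x).
\]
We have $\{ \beta\tau \}^2 + \{ \beta/\tau \}^2 = \rho\sigma \neq 0$. So this is a non-constant affine function of $x \in F$, and it vanishes for some $x$.
\end{proof}

\end{document}
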